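\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prob}{Problem}
\newtheorem{teo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{remo}{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{Semi-invariants of supermixed representations of quivers: defining relations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Zubkov \cite{z2} found the defining relations for the invariants of mixed representations of a quiver under a product of general linear groups. We solve the same problem for any product of the groups $GL$, $SL$, $O$, $SO$, $Sp$, with symmetric and alternating arrows allowed, over any commutative ring $K$. We begin with the setting, which is that of \cite{lz2} in different notation.

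Let $V$ be a finite set whose elements are divided into {\it linear}, {\it orthogonal} and {\it symplectic} vertices. Each $i\in V$ has a dual vertex $i^*\notin V$, and $i^{**}=i$. Let $I$ consist of $V$ and the duals of the linear vertices. We consider a finite quiver $Q$ on $V\sqcup V^*$ in which every arrow goes from $y^*$ to $x$ for some $x,y\in I$. An arrow with $x=y$ may be marked as {\it symmetric} or {\it alternating}. Unmarked arrows are called {\it general}.

A dimension vector $\bd$ consists of positive integers $d_i=d_{i^*}$, even for symplectic $i$. A point of $R(Q,\bd)$ assigns to each arrow $a:y^*\to x$ a $d_x\times d_y$ matrix $X_a$, which is symmetric or alternating if $a$ is. For orthogonal $i$ let $b_i(\bd)$ be the unit matrix of size $d_i$. For symplectic $i$ let it be the direct sum of $d_i/2$ blocks $\mat{0}{1}{-1}{0}$. The group scheme $H(\bd)$ consists of the $(g_i)\in\prod_{i\in V}GL(d_i)$ with $g_ib_i(\bd)g_i^T=b_i(\bd)$ for all non-linear $i$. It acts by
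$$X_a\mapsto g_xX_ag_y^T,\qquad\mbox{where } g_{i^*}=(g_i^T)^{-1}.$$
Since $b_i(\bd)$ identifies the spaces at $i^*$ and $i$, our condition on the ends of the arrows is no restriction. Choose a set $W\subseteq V$ of linear and orthogonal vertices, and let $H_W(\bd)$ be the subgroup given by $\det g_i=1$ for $i\in W$. Invariants are taken in the sense of group schemes.

\begin{prob}
Find the defining relations of $J_W(Q,\bd)=K[R(Q,\bd)]^{H_W(\bd)}$.
\end{prob}

Suppose that $K$ is an algebraically closed field, $W=\emptyset$, all vertices are linear and all arrows are general. Then Theorem 2 of \cite{z2} says that the relations follow from certain identities $\sigma_{r,s}(f_1,f_2,f_3)=0$, $r>d_i$. It extends the theorems of Razmyslov \cite{raz}, Procesi \cite{pr} and Zubkov \cite{z0} on matrices. Lopatin deduced from it the relations for matrix $O(n)$- and $Sp(n)$-invariants in characteristic not $2$ \cite{lo,lfree,lsp}. He also showed that $r\le 2d_i$ is enough if the symbols $\sigma_j(p)$ with $j>d_i$ are discarded from the start \cite{lforms,lfin}.

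For $W\ne\emptyset$, generators are known over infinite fields, of characteristic not $2$ when orthogonal groups occur \cite{dw,dz,sv,lz1,lcl,sam}. We know of no general description of the relations. The closest results we know are the reciprocity theorem of Derksen and Weyman \cite{dw} for ordinary quivers without oriented cycles, and a description, up to radical, of the relations between $SO(2m)$-invariants of tuples of orthogonal similitudes \cite[Lemma 3.15]{wei}.

To state the answer we need formal variables. The path algebra $C(Q)$ is generated by the vertex idempotents $e_x$, the arrows $a:y^*\to x$, their transposes $a^T:x^*\to y$, and mutually inverse letters $b_i:i^*\to i$, $c_i:i\to i^*$ for non-linear $i$. The letters $b_i,c_i$ are symmetric if $i$ is orthogonal and alternating if $i$ is symplectic. We put $l^T=l$ for a symmetric letter and $l^T=-l$ for an alternating one. Transposition extends to an anti-automorphism with $e_x^T=e_{x^*}$. Arrows have degree $1$, and $e_x,b_i,c_i$ have degree $0$. Paths are composed from right to left and are always reduced, so they form a basis. The only path containing $b_i$ is $b_i$ itself.

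A {\it list} is a finite sequence $v=(x_1,\dots,x_k)$ of vertices. We write $|v|=\sum d_{x_\alpha}$ and $v^*=(x_1^*,\dots,x_k^*)$, and $vw$ denotes concatenation. In a {\it matrix from $w$ to $v$}, the $(\alpha,\beta)$ entry is a combination of paths from the $\beta$-th vertex of $w$ to the $\alpha$-th vertex of $v$. A matrix is {\it scalar} if it has degree $0$, and {\it positive} if its part of degree $0$ vanishes. A matrix from $v^*$ to $v$ is {\it alternating of type $v$} if it is a $K$-linear combination of matrices $A$ which are defined over $\Z$ and satisfy $A^T=-A$ there. Substituting generic matrices for the arrows and $b_i(\bd)$ for $b_i$ turns a matrix $A$ into a block matrix $A(\bd)$ over $K[R(Q,\bd)]$.

For ordinary matrices put $\det(1+tX)=\sum\sigma_j(X)t^j$. For ordinary alternating matrices $A,Y$ of the same size put
$$\rho(A,Y)=\Pf\mat{A}{1}{-1}{Y}\Big/\Pf\mat{0}{1}{-1}{0},\qquad \rho(A,tY)=\sum\rho_j(A,Y)t^j.$$
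Thus $\rho(A,Y)$ is the integral polynomial with constant term $1$ whose square is $\det(1+AY)$.

Choose one representative $p$ from each class of primitive closed paths of positive degree, taken up to rotation and transposition. (Primitive means not a proper power.) Suppose that $p^T$ is, up to sign, a rotation of $p$. The corresponding reflection of the cycle fixes no vertex, so we may take $p=l\,q\,l'q^T$, where $q$ is a path and the letters $l,l'$ are symmetric or alternating. Attach to $p$ the following symbols, for $j\ge1$:
\begin{itemize}
\item $\rho_j(l,ql'q^T)$, if $p$ has this form and both $l,l'$ are alternating;
\item $\sigma_{2j}(p)$, if $p$ has this form and exactly one of $l,l'$ is alternating;
\item $\sigma_j(p)$ in all other cases.
\end{itemize}
The {\it free invariant algebra} $J(Q)$ is the graded polynomial $K$-algebra on all these symbols. We write $J(Q,\bd)=J_\emptyset(Q,\bd)$.

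\begin{teo}
The evaluation $J(Q)\to J(Q,\bd)$ is surjective. In any fixed degree it is bijective when all $d_i$ are large enough.
\end{teo}

Over fields the principal cases of this are due to Donkin, Zubkov and Lopatin \cite{don1,don2,z1,lfree}. We prove it because we need it in this generality. Let $h$ be a positive matrix from $v$ to $v$, and let $A,Y$ be alternating of types $v,v^*$, with $A$ positive. By Theorem 1, the completion of $J(Q)$ by degree contains unique elements $\det(1+h)$ and $\rho(A,Y)$ which evaluate to $\det(1+h(\bd))$ and $\rho(A(\bd),Y(\bd))$ for every $\bd$.

Now fix $\bd$ and a linear order on $I$. A {\it weight} is a non-decreasing list $u$ in $I$ which contains no symplectic vertex, contains each orthogonal vertex at most once, and never contains both $i$ and $i^*$. Put $\chi_u(g)=\prod_\alpha\det g_{x_\alpha}$, and let $J(Q,\bd,u)$ be the module of all $f$ with $f(gX)=\chi_u(g)f(X)$ for $g\in H(\bd)$. The group $H(\bd)$ is the semidirect product of $H_W(\bd)$ and a product of copies of $\mathbb G_m$ and $\mu_2$. Hence $J_W(Q,\bd)$ is the direct sum of the $J(Q,\bd,u)$ over the weights $u$ with entries in $W\cup W^*$. The scalar subgroup $\mu_2$ acts trivially on $R(Q,\bd)$, so the summands with $|u|$ odd vanish. From now on $|u|$ is even.

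Every alternating matrix of type $u$ or $u^*$ is positive. Choose a homogeneous basis $A_1,A_2,\dots$, defined over $\Z$, of the alternating matrices of type $u$. Let $F(u)$ be the free graded $J(Q)$-module on symbols $P_\kappa$, where $\kappa=(\kappa_1,\kappa_2,\dots)$, $\kappa_j\ge0$ and $\sum\kappa_j=|u|/2$. Put
$$P\Bigl(\sum_j\lambda_jA_j\Bigr)=\sum_\kappa\lambda^\kappa P_\kappa .$$
For the empty weight, $F(\emptyset)=J(Q)$ and $P=1$. Sending $P(A)$ to $\Pf A(\bd)$ defines a homogeneous $J(Q)$-linear map $\pi:F(u)\to J(Q,\bd,u)$. Its kernel is denoted by $T(Q,\bd,u)$.

\begin{prob}
Find generators of $T(Q,\bd,u)$ for every weight $u$.
\end{prob}

For linear, orthogonal and symplectic $i\in V$ respectively, put
$$\nu_i=(i,i^*),\ (i,i),\ (i),\qquad
\Omega_i=\mat{0}{e_i}{-e_{i^*}}{0},\ \mat{0}{b_i}{-b_i}{0},\ (b_i),\qquad n_i=d_i,\ d_i,\ d_i/2 .$$
Let $\nu$ be a concatenation of some lists $\nu_i$, with repetitions allowed, and let $\Omega$ be the corresponding direct sum of the $\Omega_i$. For a positive alternating matrix $M=\mat{A}{B}{-B^T}{D}$ of type $u\nu$, define $\sigma^\nu_r(M)\in F(u)$ by
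$$\sum_{r\ge0}s^r\sigma^\nu_r(M)=\rho(D,s\Omega^{-1})\,P\bigl(A+sB(\Omega+sD)^{-1}B^T\bigr).$$
Finally, let $\mathcal N(n)$ consist of $n+1$ and of the numbers $\ell^k(\lfloor n/\ell^k\rfloor+1)$, where $k\ge1$ and $\ell$ is a prime which is not invertible in $K$.

In the relations below all matrices are generic: every basis element has its own indeterminate coefficient. A relation stands for the equality of the coefficients of each monomial in these indeterminates. Our main result is the following.

\begin{teo}
Let $K$ be any commutative ring.

{\rm(a)} The map $\pi:F(u)\to J(Q,\bd,u)$ is surjective, and the $J(Q)$-module $T(Q,\bd,u)$ is generated by the relations
\begin{align}
P(gAg^T)&=\det(g)\,P(A),\label{r1}\\
P(A+AYA)&=\rho(A,Y)\,P(A),\label{r2}\\
\sigma^{\nu_i}_r(M)&=0,\qquad r\in\mathcal N(n_i).\label{r3}
\end{align}
Here $A,Y,M$ are positive alternating matrices of types $u,u^*,u\nu_i$. The matrix $g$ from $u$ to $u$ is either scalar, with $\det(g)=\det g(\bd)$, or equal to $1+h$ with $h$ positive. In \eqref{r3}, $i$ runs only over those vertices of $V$ for which neither $i$ nor $i^*$ occurs in $u$.

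{\rm(b)} The $J(Q)$-algebra $J_W(Q,\bd)$ is generated by the $P_\kappa$ belonging to the weights with entries in $W\cup W^*$. Its defining relations are \eqref{r1}--\eqref{r3} for these weights, including the empty one, and
\begin{equation}\label{r4}
P(A)P(A')=\varepsilon\,\sigma^\nu_{|\nu|/2}(M).
\end{equation}
Here the types of $A,A'$ are two such weights, and $M$ is $A\oplus A'$ reordered to have type $u\nu$, with $u$ a weight and $\nu$ as above. The sign $\varepsilon$ is $\Pf\Omega(\bd)$ times the sign of the induced permutation of the rows of $(A\oplus A')(\bd)$.
\end{teo}

\begin{remo}
Theorem 2 of \cite{z2} follows from the case $u=\emptyset$ with linear vertices and general arrows. Relation \eqref{r2} can be omitted if $2$ is invertible in $K$, or if there are no alternating arrows and no symplectic vertices. Over a field, no element of $\mathcal N(n)$ can be omitted in general. These statements are proved in Sections 3 and 4.
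\end{remo}

The idea of the proof is to extend $P$ to larger matrices by Schur complements. Relations \eqref{r1} and \eqref{r2} make the extension a rational semi-invariant of a dual graph, and \eqref{r3} says that it has no poles. A reciprocity law then leaves no room for further relations. The theorem of \cite{z2} is not used. Section 3 spells the result out for semi-invariants of ordinary quivers and for $SO(2m)$-invariants of several matrices.

\section{Preliminaries}

\subsection{Good filtrations and reciprocity}

In this subsection $K$ is an algebraically closed field, $\bd=(d_x)_{x\in I}$ is any positive vector, and $G(\bd)=\prod_{x\in I}GL(d_x)$. Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl module and the induced module attached to a tuple of partitions $\lambda$. Filtrations with such factors are called {\it Weyl} and {\it good} respectively. We use three standard facts.

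\begin{itemize}
\item[(i)] We have ${\rm Ext}^1(\Delta(\lambda),\nabla(\mu))=0$. The space $\Hom(\Delta(\lambda),\nabla(\mu))$ vanishes for $\lambda\ne\mu$, and for $\lambda=\mu$ it is spanned by a map which is non-zero in weight $\lambda$. Tensor products preserve the existence of a Weyl filtration and of a good filtration. The character of $\nabla(\lambda)$ does not depend on $K$ \cite[II.4, II.5]{jan}.
\item[(ii)] For natural modules $E,E'$ of factors of $G(\bd)$, the modules $S^k(E\otimes E')$, $S^k(S^2E)$, $S^k(\Lambda^2E)$ have good filtrations \cite{abw,bof}, and $\Lambda^kE$ is a Weyl module. By (i), $E=E'$ is allowed.
\item[(iii)] For $\bd'\ge\bd$, the {\it truncation} of a polynomial $G(\bd')$-module is the sum of the weight spaces whose weights involve only the first $d_x$ coordinates at each $x$. This is an exact functor to $G(\bd)$-modules. It sends $\Delta(\lambda),\nabla(\lambda)$ to the modules of the same name, or to zero if $\lambda$ has too many rows \cite[Section 6.5]{gr}.
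\end{itemize}
As in Donkin's method \cite{don1}, it follows that truncation is surjective on $\Hom(L,F)$ if $L$ has a Weyl filtration and $F$ has a good one. Indeed, this is clear for $L=\Delta(\lambda)$, $F=\nabla(\mu)$, and it passes to extensions because $\Hom$ is exact on such modules.

Let $\Gamma$ be a finite graph on $I$. Each edge $e$ has an ordered pair of ends $(x,y)$, and loops may be marked symmetric or alternating. The space $R(\Gamma,\bd)$ of matrices $X_e$ of the prescribed sizes and kinds carries the action $X_e\mapsto g_xX_eg_y^T$ of $G(\bd)$. Let $S(\Gamma,\bd,\bw)$ be the space of polynomials with $f(gX)=\prod(\det g_x)^{w_x}f(X)$. The {\it dual graph} $\Gamma^\sharp$ is obtained by interchanging the two kinds of marks.

Let $w=(x_1,\dots,x_k)$ be a list in $I$ containing each $x\in I$ exactly $w_x\ge1$ times. For $T\in R(\Gamma^\sharp,\bw)$, index the rows and columns of $T_e$ by the positions of $x$ and $y$ in $w$. Given also $X\in R(\Gamma,\bd)$, form an alternating matrix with rows and columns indexed by the pairs $(\alpha,j)$, $j\le d_{x_\alpha}$, as follows. Every edge contributes $T_e\otimes X_e$ to the block $(x,y)$. A general edge also contributes $-T_e^T\otimes X_e^T$ to the block $(y,x)$. Let $\Pi_w(T,X)$ be the Pfaffian of this matrix, taken to be zero for odd size. Clearly $\Pi_w\in S(\Gamma^\sharp,\bw,\bd)\otimes S(\Gamma,\bd,\bw)$.

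The next statement is a Pfaffian form of the reciprocity of \cite{dw}. For related spanning theorems see \cite{lz1,lcl,sam}.

\begin{pr}\label{rec}
We have $\Pi_w=\sum_j\phi_j(T)\psi_j(X)$, where $\{\phi_j\}$ and $\{\psi_j\}$ are bases of $S(\Gamma^\sharp,\bw,\bd)$ and $S(\Gamma,\bd,\bw)$, homogeneous in each edge. The dimensions of the multihomogeneous components of these spaces do not depend on $K$.
\end{pr}

Proof. Let $F(\bd)$ be a multihomogeneous component of $K[R(\Gamma,\bd)]$, made into a polynomial module by $(gf)(X)=f(g^TX)$. It has a good filtration by (i) and (ii). The corresponding component of $S(\Gamma,\bd,\bw)$ is $\Hom(\prod\det_x^{w_x},F(\bd))$, so its dimension is determined by the character of $F(\bd)$. This proves the second assertion. For the first, by symmetry, it suffices to show that the coefficients of $\Pi_w$ with respect to $T$ span $S(\Gamma,\bd,\bw)$.

Put $d'_x=d_xw_x$, and denote the basis vectors of $K^{d'_x}$ by $\epsilon_{\alpha j}$, where $x_\alpha=x$ and $j\le d_x$. The module $L=\bigotimes_\alpha\Lambda^{d_{x_\alpha}}K^{d'_{x_\alpha}}$ has a Weyl filtration, and its truncation is $\prod\det_x^{w_x}$. So a semi-invariant $f_0\in F(\bd)$ lifts to a homomorphism $\varphi:L\to F(\bd')$. By density, $\varphi$ commutes with all linear maps of the spaces $K^{d'_x}$. Put
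$$f=\varphi\Bigl(\bigotimes_\alpha\epsilon_{\alpha1}\wedge\dots\wedge\epsilon_{\alpha d_{x_\alpha}}\Bigr).$$
Then $f_0$ is obtained from $f$ by replacing every index $(\alpha,j)$ by $j$.

The polynomial $f$ is skew under the group $\Sigma$ which permutes the indices with the same $\alpha$, and it vanishes when two such indices are identified. Each index occurs exactly once in each monomial of $f$. No such monomial contains a variable $(X_e)_{(\alpha,j),(\alpha,k)}$ with $e$ symmetric, since nothing could cancel it after these two indices are identified. Call the monomials with the last two properties {\it admissible}.

The {\it shape} of an admissible monomial is the monomial in $T$, taken up to sign, obtained by replacing $(X_e)_{(\alpha,j),(\beta,k)}$ by $(T_e)_{\alpha\beta}$. Two admissible monomials have the same shape exactly when they are $\Sigma$-conjugate up to sign. Indeed, matching their factors gives the required permutation of the indices.

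In the matrix defining $\Pi_w$, replace each product $(T_e)_{\alpha\beta}(X_e)_{jk}$ by $(T_e)_{\alpha\beta}(X_e)_{(\alpha,j),(\beta,k)}$. Let $f_\tau$ be the coefficient of a monomial $\tau$ in $T$ in the new Pfaffian. It is skew under $\Sigma$, and it is the sum, with signs $\pm1$, of all admissible monomials of shape $\tau$. Therefore $f$ is a linear combination of the $f_\tau$. Replacing $(\alpha,j)$ by $j$ turns $f_\tau$ into a coefficient of $\Pi_w$. \fin

\subsection{Specializations}

We return to $Q$. Following \cite{z1,z2}, we let the fixed forms vary. From now on $\Gamma$ has an edge with ends $(x,y)$ for each arrow $y^*\to x$, with the same mark. It also has one {\it frozen} edge for each $i\in V$. For linear $i$ this is the general edge $e_i$ with ends $(i,i^*)$. Otherwise it is the symmetric or alternating loop $b_i$. Then $R(\Gamma,\bd)=R(Q,\bd)\times\Phi$, where $\Phi$ belongs to the frozen edges. The unit matrices and the $b_i(\bd)$ form a point $o\in\Phi$ whose stabilizer in $G(\bd)$ is $H(\bd)$.

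A list is {\it neutral} if it is a rearrangement of a concatenation of lists $\nu_i$. It is {\it full} if every $\nu_i$ is used.

\begin{lm}\label{spec}
Let $K$ be an algebraically closed field and $w=u\nu$ with $\nu$ full. The specialization at $o$ embeds $S(\Gamma,\bd,\bw)$ in $J(Q,\bd,u)$. The images increase with $\nu$, and their union is $J(Q,\bd,u)$.
\end{lm}

Proof. Let $\delta_i$ be the determinant of the $i$-th frozen matrix, or its Pfaffian for symplectic $i$. It is a semi-invariant of weight $\nu_i$, and $\delta_i(o)=1$. The orbit $O=G(\bd)o$ is the set where $\delta=\prod\delta_i$ does not vanish, with one exception. At an orthogonal vertex of even dimension in characteristic $2$ the alternating matrices must be removed, and they have codimension $d_i\ge2$. In all cases $O$ is open and $K[O]=K[\Phi][1/\delta]$.

The density of $O$ gives injectivity, and multiplication by $\delta_i$ gives the inclusions. For $f\in J(Q,\bd,u)$, the function $\chi_u(g)f(g^{-1}X)$ on $R(Q,\bd)\times G(\bd)$ is invariant under right translation by $H(\bd)$. It therefore descends to a semi-invariant on $R(Q,\bd)\times O$. Its product with a high power of $\delta$ is a polynomial which specializes to $f$. \fin

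\begin{lm}\label{base}
For every $K$, the module $J(Q,\bd,u)$ is obtained from the same module over $\Z$ by extension of scalars.
\end{lm}

Proof. Over $\Z$, the scheme $H(\bd)$ is cut out of $G(\bd)$ by $\dim\Phi$ equations. Since $O$ is open, all its geometric fibres have codimension $\dim\Phi$. So it is a relative complete intersection, and hence flat over $\Z$.

In degree $k$ our module is the kernel of $K\otimes\theta$, where $\theta(f)=f(gX)-\chi_u(g)f(X)$. The map $\theta$ goes from a free abelian group of finite rank to a torsion-free one. By Proposition \ref{rec} and Lemma \ref{spec}, this kernel has the same dimension over all fields. Hence the inclusion of the image of $\theta$ stays injective modulo every prime, and the cokernel of $\theta$ is torsion-free. The kernel therefore commutes with every extension of scalars. \fin

For $T\in R(\Gamma^\sharp,\bw)$, let $M(T)$ be the alternating matrix of type $w$ obtained by adding the blocks $T_e\,e$ for all edges and $-T_e^T\,e^T$ for the general edges. Here the edges are regarded as elements of $C(Q)$. The $M(T)$ are exactly the {\it linear} alternating matrices of type $w$, that is, those of degree at most $1$. Moreover, $\Pf M(T)(\bd)$ is the specialization of $\Pi_w$ at $o$. We write $M_0$ for the part of degree $0$ of a matrix $M$.

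\subsection{The free invariant algebra}

Proof of Theorem 1. First let $K$ be an algebraically closed field. By Proposition \ref{rec} and Lemma \ref{spec}, $J(Q,\bd)$ is spanned by the $\Pf N(\bd)$ with $N$ linear of neutral type. By density we may assume that $N_0$ is invertible. Then $\Pf N(\bd)$ is a non-zero multiple of $\rho\bigl((N-N_0)(\bd),N_0^{-1}(\bd)\bigr)$. This has two consequences.

First, for $\bd'\ge\bd$, restriction to matrices bordered by zeros maps $J(Q,\bd')$ onto $J(Q,\bd)$. This restriction commutes with the evaluations of $J(Q)$.

Second, in characteristic $0$ the formula $\rho(A,Y)=\exp\frac12\tr\log(1+AY)$ shows that $J(Q,\bd)$ is generated by the $\tr(p^k)$ with $p$ primitive. These are polynomials in the generators attached to $p$. So the evaluation is surjective in characteristic $0$.

We next show that no non-zero element of $J(Q)$ vanishes for all $\bd$. Let $z_p(t)$ be the series with constant term $1$ whose $j$-th coefficient is the $j$-th generator attached to $p$. It is multiplicative on direct sums of representations.

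Take an oriented polygon whose sides are labelled by the letters of $p$. If $\pm p^T$ is not a rotation of $p$, add a second polygon for $p^T$. Transposition induces an involution of this figure which fixes no corner. It fixes the two sides $l,l'$ if there is one polygon, and no side if there are two. Put $K$ at every corner, or $K^2$ if some fixed side is alternating. Regard the spaces at interchanged corners as dual. Put invertible maps on the sides, compatibly with transposition of letters, so that a fixed side carries a symmetric or alternating form. Summing the spaces which lie over each vertex gives a representation of $Q$. In it each $c_i$ is a non-degenerate form of the right kind, since $c_i$ labels every side leaving $i$ or entering $i^*$.

Only one side leaves each corner. Hence a primitive closed path outside the class of $p$ acts nilpotently, and $p$ itself returns exactly one corner to itself and is nilpotent on the others. It follows that $z_{p'}=1$ for $p'\ne p$, and $z_p=1+\lambda t$ with $\lambda\ne0$. Rescaling the arrows makes $\lambda$ arbitrary. Taking direct sums, we can give arbitrary values to any finite set of generators. Finally add a representation with zero arrows and standard forms. The forms at the orthogonal vertices are then not alternating, so all forms can be made standard by a change of basis. This proves the claim.

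Thus in a fixed degree the evaluation is injective for large $\bd$. In characteristic $0$ it is then bijective. The dimensions do not depend on $K$, so it is bijective for large $\bd$ in every characteristic. By restriction it is surjective for all $\bd$. By Lemma \ref{base} both assertions follow over $\Z$, and then over every $K$. \fin

\subsection{Schur complements}

From now on $\bd$ is fixed, graded objects are completed by degree where necessary, and matrices may have entries in the completion of $C(Q)$. A matrix $M$ is invertible exactly when $M_0$ is. If $A$ is alternating, so is every $BAB^T$, as one sees in the generic case over $\Z$. In particular, the inverse $N^{-1}=-N^{-1}N(N^{-1})^T$ of an alternating matrix is alternating.

For invertible $g$ from $v$ to $v$ and invertible alternating $N$, put
$$\det g=\det g_0(\bd)\cdot\det(g_0^{-1}g),\qquad \Pf N=\Pf N_0(\bd)\cdot\rho(N-N_0,N_0^{-1}).$$
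These are units in the completion of $J(Q)$. The determinant is multiplicative and has the usual value on block triangular matrices. Also, for positive alternating $A$,
\begin{gather*}
\Pf(gNg^T)=\det g\,\Pf N,\qquad \Pf(N\oplus N')=\Pf N\,\Pf N',\\
\rho(A,Y)^2=\det(1+AY),\qquad \Pf(N+cAc^T)=\Pf N\cdot\rho(A,c^TN^{-1}c).
\end{gather*}
Indeed, all these rules hold for ordinary matrices. After division by the constant terms they become identities which do not involve $\bd$ and hold in every dimension, so Theorem 1 applies.

For an alternating matrix $M=\mat{A}{B}{-B^T}{N}$ with $N$ invertible, the {\it Schur complement} is $M/N=A+BN^{-1}B^T$. We have
\begin{equation}\label{schur}
M=L\bigl((M/N)\oplus N\bigr)L^T,\qquad L=\mat{1}{BN^{-1}}{0}{1}.
\end{equation}
Call $M$ {\it regular} if in addition $A$ has type $u$ and $N$ has neutral type $\nu$. For such $M$ define
$$P(M)=\Pf N\cdot P(M/N).$$
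By \eqref{schur}, $\pi P(M)=\Pf M(\bd)$. Reordering $\nu$ changes $P(M)$ only by a sign.

Suppose that $\nu=\nu'\nu''$ with both parts neutral, and that the last diagonal block $N''$, of type $\nu''$, is invertible. Applying \eqref{schur} twice, we see that $M$ is regular if and only if $M/N''$ is. In that case $M/N=(M/N'')/(N/N'')$ and $\Pf N=\Pf(N/N'')\Pf N''$, whence
\begin{equation}\label{quot}
P(M)=\Pf N''\cdot P(M/N'').
\end{equation}
Finally, for positive $M$ and an invertible scalar $t$, the definition of $\sigma_r^\nu$ reads
\begin{equation}\label{laur}
P\bigl(M+(0\oplus t\Omega)\bigr)=\Pf\Omega(\bd)\sum_{r\ge0}t^{|\nu|/2-r}\sigma^\nu_r(M).
\end{equation}

\section{Proof of the main theorem}

We first check that the relations hold after applying $\pi$. For \eqref{r1} this is the usual property of the Pfaffian. For generic ordinary matrices over $\Z$, the two sides of \eqref{r2} have equal squares and agree at $Y=0$, so they are equal. The image of the left side of \eqref{laur} is a polynomial in $t$ with constant term $\Pf M(\bd)$. This gives \eqref{r3} for every $r>n_i$, and it gives \eqref{r4}.

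Let $U$ be the quotient of $F(u)$ by \eqref{r1}, \eqref{r2}, and \eqref{r3} taken for {\it all} $r>n_i$. We shall prove that $\pi:U\to J(Q,\bd,u)$ is bijective, and reduce the range of $r$ afterwards. Both modules commute with extension of scalars. Over $\Z$ their homogeneous components are finitely generated, and those of the target are free. It is therefore enough to prove bijectivity when $K$ is an algebraically closed field, and we assume this for now.

We regard $P$ as taking values in $U$. The relations may be applied to matrices over any commutative $K$-algebra. Relation \eqref{r1} holds for every invertible $g$, since $g=g_0(1+h)$.

\begin{lm}\label{inv}
Let $g$ be an invertible matrix from $u\nu$ to $u\nu$, over a commutative $K$-algebra. If $M$ and $gMg^T$ are regular, then $P(gMg^T)=\det g\cdot P(M)$.
\end{lm}

Proof. Suppose first that $g=\mat{g_1}{*}{0}{g_2}$. Then $N$ is replaced by $g_2Ng_2^T$ and $M/N$ by $g_1(M/N)g_1^T$, so \eqref{r1} applies.

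In view of \eqref{schur} we may now assume $M=S\oplus N$. Let $g_2$ be the lower right block of $g$. As $S$ is positive, the lower right block of $gMg^T$ has the same constant term as $g_2Ng_2^T$. Hence $g_2$ is invertible, and $g$ is the product of a block upper triangular matrix and a matrix $\mat{1}{0}{c}{1}$. It remains to treat $g=\mat{1}{0}{c}{1}$.

Put $Y=c^TN^{-1}c$ and $h=1+SY$. The lower right block of $gMg^T$ is $N+cSc^T$, with Pfaffian $\Pf N\cdot\rho(S,Y)$. The Schur complement is
\begin{equation}\label{wood}
S'=S-Sc^T(N+cSc^T)^{-1}cS=(1+SY)^{-1}S .
\end{equation}
Since $hS'h^T=S+SYS$, relations \eqref{r1} and \eqref{r2} give
$$\rho(S,Y)^2P(S')=\rho(S,Y)P(S).$$
Cancelling a unit, we get $P(gMg^T)=\Pf N\cdot\rho(S,Y)P(S')=P(M)$. \fin

Let $w=u\nu$ with $\nu$ full, and let $T$ be the generic point of $R(\Gamma^\sharp,\bw)$. The positions in $\nu$ cut a square submatrix out of the $i$-th frozen component of $T$. Let $\gamma_i$ be its determinant, or its Pfaffian for orthogonal $i$. This is a generic determinant, Pfaffian or symmetric determinant, so it is irreducible. The matrix $M(T)$ is regular over $K[T][1/\prod\gamma_i]$. The following proposition is the central step.

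\begin{pr}\label{pole}
The coordinates of $P(M(T))$ in a homogeneous basis of $U$ belong to $S(\Gamma^\sharp,\bw,\bd)$.
\end{pr}

Proof. Let $\phi\in K[T][1/\prod\gamma_i]$ be a coordinate. An element $g\in G(\bw)$ is a scalar matrix from $w$ to $w$, and $gM(T)g^T=M(gT)$. Lemma \ref{inv}, applied over the field $K(T)$, gives $\phi(gT)=\prod(\det g_x)^{d_x}\phi(T)$. We must show that no $\gamma_i$ divides the reduced denominator of $\phi$.

Suppose that $i$ or $i^*$ occurs in $u$. Since $G(\bw)$ is connected, it preserves each irreducible factor of the denominator up to a scalar. But interchanging a position of this vertex in $u$ with one in $\nu$ turns $\gamma_i$ into a different minor or Pfaffian. So $\gamma_i$ is not a factor.

Suppose that neither $i$ nor $i^*$ occurs in $u$. We may assume $\nu=\nu_i\nu''$. Let $\gamma''$ be the product of the analogous minors and Pfaffians for $\nu''$. It is not divisible by $\gamma_i$. Over $K'=K[T][1/\gamma'']$ the block $N''$ of type $\nu''$ is invertible, and $M'=M(T)/N''$ is alternating of type $u\nu_i$. By the assumption on $i$, every scalar alternating matrix of this type is a multiple of $0\oplus\Omega_i$. Thus $M'_0=0\oplus t\Omega_i$ with $t\in K'$. Here $t\ne0$, because $M'$ is regular over $K(T)$. By \eqref{quot}, \eqref{laur} and \eqref{r3},
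$$P(M(T))=\Pf N''\cdot\Pf\Omega_i(\bd)\sum_{r=0}^{n_i}t^{n_i-r}\sigma_r^{\nu_i}(M'-M'_0).$$
The right side is defined over $K'$, so again $\gamma_i$ is not a factor. \fin

The component of degree $k$ of $P(M(T))$ has degree $k$ in the non-frozen entries of $T$. So Proposition \ref{pole} gives
$$P(M(T))=\sum_j\phi_j(T)\,m_j,$$
with homogeneous $m_j\in U$ and the basis $\phi_j$ of Proposition \ref{rec}. Let $U_w$ be the span of the $m_j$. By density it is also the span of the $P(M)$, where $M$ runs over the regular linear matrices of type $w$ over $K$. It does not depend on the order of $\nu$, and it increases with $\nu$ because $P(M\oplus\Omega_i)=\pm P(M)$.

Now $\pi P(M(T))$ is the specialization of $\Pi_w=\sum\phi_j\psi_j$ at $o$. Hence $\pi(m_j)$ is the specialization of $\psi_j$. By Lemma \ref{spec}, $\pi$ maps $U_w$ isomorphically onto the image of $S(\Gamma,\bd,\bw)$. It therefore maps $\bigcup U_w$ isomorphically onto $J(Q,\bd,u)$. To finish, we use an alternating version of Higman's linearization trick \cite{hig}.

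\begin{lm}
We have $U=\bigcup U_w$.
\end{lm}

Proof. Let $M$ be a regular matrix of type $w=(x_1,x_2,\dots)$ and of finite degree $k\ge2$. The alternating matrices of type $w$ have a basis consisting of matrices $pE_{\alpha\beta}-p^TE_{\beta\alpha}$ and of matrices $pE_{\alpha\alpha}$ with $p^T=-p$. Here $p$ is a path and the $E_{\alpha\beta}$ are matrix units.

Each term of degree $k$ in $M$ has the form $BSB^T$, where $S$ is alternating of some type $v$ with entries in $I$, and $B,S$ have degree less than $k$. For a basis element of the first kind, write $p=qa$ with $a:x_\beta^*\to z$ an arrow or a transposed arrow, and take
$$v=(z,x_\beta),\qquad S=\mat{0}{a}{-a^T}{0},\qquad B=qE_{\alpha1}+e_{x_\beta}E_{\beta2}.$$
For the second kind, the middle letter of $p$ is alternating. As $c_i=\pm c_ib_ic_i^T$, we can write $p=\pm qlq^T$ with $l$ an alternating arrow or an alternating $b_i$. Take $S=(\pm l)$ and $B=qE_{\alpha1}$. The coefficient of the term is absorbed in $S$.

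Let $v'$ be obtained from $v$ by replacing linear vertices by their duals and conversely. Then $v'v$ is neutral. Let $b$ be the invertible diagonal matrix from $v'^*$ to $v$ with entries $e_z$ or $b_z$. Consider the matrix of type $wv'v$
$$M'=\begin{pmatrix}M-BSB^T&Bb&0\\-(Bb)^T&0&-b^T\\0&b&S\end{pmatrix}.$$
Its block $N''=\mat{0}{-b^T}{b}{S}$ is invertible, and the upper left block of the inverse is $b^{-1}S(b^{-1})^T$. Thus $M'/N''=M$. Also $\Pf N''=\pm1$, since this is so in every dimension. By \eqref{quot}, $M'$ is regular and $P(M')=\pm P(M)$. It has fewer terms of degree $k$ than $M$, and none of higher degree. By induction, for every alternating $A$ of type $u$ and finite degree, there is a regular linear $M$ with $P(A)=\pm P(M)$.

By the proof of Theorem 1, $J(Q)$ is spanned by the homogeneous components of the $\Pf N$, with $N$ invertible and linear of neutral type. The product $\Pf N\cdot P(A)=\pm P(M\oplus N)$ lies in some $U_w$. Replacing $N$ by $N_0+\lambda(N-N_0)$, $\lambda\in K$, we see that the same holds for the product of $P(A)$ with each component of $\Pf N$. These products span $U$. \fin

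Thus $\pi:U\to J(Q,\bd,u)$ is bijective over every algebraically closed field, and hence over every ring. Let $K$ be arbitrary again.

\begin{pr}
The relations \eqref{r3} with $r\in\mathcal N(n_i)$ imply those with any $r>n_i$.
\end{pr}

Proof. Put $Y=0\oplus\Omega_i^{-1}$, $M_s=(1+sMY)^{-1}M$ and $Z_s(M)=\sum s^r\sigma_r^{\nu_i}(M)$. The matrix $M_s$ is positive and alternating. By the computation \eqref{wood}, its upper left block is $A_s=A+sB(\Omega_i+sD)^{-1}B^T$. Hence $Z_s(M)=\rho(M,sY)P(A_s)$.

The identity $1+(s+t)MY=(1+sMY)(1+tM_sY)$ gives $(M_s)_t=M_{s+t}$. Taking square roots of determinants in the generic case over $\Z$, it also gives $\rho(M,(s+t)Y)=\rho(M,sY)\rho(M_s,tY)$. Therefore $Z_{s+t}(M)=\rho(M,sY)Z_t(M_s)$ already in $F(u)$. Comparing the coefficients of $t^r$, we obtain
$$\sum_{m\ge r}\binom mr s^{m-r}\sigma^{\nu_i}_m(M)=\rho(M,sY)\,\sigma^{\nu_i}_r(M_s).$$
So the $r$-th relation implies $\binom mr$ times the $m$-th one.

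It remains to see that for $m>n$ the numbers $\binom mr$, $r\in\mathcal N(n)$, do not all vanish in any residue field of $K$. In characteristic $0$ take $r=n+1$. In characteristic $\ell$, let $k\ge0$ be the highest position at which the base $\ell$ digits of $m$ and $n$ differ, and take $r=\ell^k(\lfloor n/\ell^k\rfloor+1)$. No digit of $r$ exceeds the corresponding digit of $m$, so $\binom mr\ne0$ by Lucas' theorem. \fin

This proves part (a). Let $J'$ be the algebra given by the generators and relations in (b). Since these relations hold in $J_W(Q,\bd)$, we have maps
$$\bigoplus_uF(u)/T(Q,\bd,u)\to J'\to J_W(Q,\bd).$$
The first is surjective by \eqref{r4}, and the composite is bijective by (a). So both are bijective, and the proof of Theorem 2 is complete.

\section{Applications}

We first remove relation \eqref{r2} in the cases of most interest.

\begin{pr}\label{two}
Suppose that $2$ is invertible in $K$, or that there are no alternating arrows and no symplectic vertices. Then \eqref{r2} follows from \eqref{r1}.
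\end{pr}

Proof. In both cases $A=B-B^T$ and $Y=Z-Z^T$ with $B,Z$ positive. Solve $h=Z+hBh^T$ degree by degree, with $h$ positive, and put $g=1+Ah$. Then $h-h^T-hAh^T=Y$, so $gAg^T=A+AYA$.

For generic ordinary matrices $B,Z$ of even size, take Pfaffians and cancel $\Pf A$. This gives the power series identity $\det g=\rho(A,Y)$. Bordering by zeros extends it to odd sizes. By Theorem 1 it holds formally, and so \eqref{r2} is a case of \eqref{r1}. \fin

Let all vertices be linear and all arrows general. This is the case of mixed representations. For $u=\emptyset$ only \eqref{r3} remains, with
$$M=\begin{pmatrix}f_3-f_3^T&f_1\\-f_1^T&f_2-f_2^T\end{pmatrix},\qquad f_1:i\to i,\quad f_2:i\to i^*,\quad f_3:i^*\to i.$$
The part of $\sigma_r^{\nu_i}(M)$ of degree $s$ in $f_2$ is, up to sign, Zubkov's $\sigma_{r,s}(f_1,f_2,f_3)$. This follows from \eqref{laur} and Lopatin's description of $\sigma_{r,s}$ by the determinant-pfaffian \cite[Section 1.3]{lo}. We recover Theorem 2 of \cite{z2}, now over any ring and with $r\in\mathcal N(d_i)$. For the semi-invariants of mixed representations, whose generators were found in \cite{lz1}, the defining relations are \eqref{r1}, \eqref{r3} and \eqref{r4}.

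Next let $Q$ be an ordinary quiver, so that in addition all arrows join vertices of $V$. Order $I$ with $V$ first. A weight has the form $u=vw^*$, where $v,w$ are lists in $V$ with no common vertex. Its weight space vanishes unless $|v|=|w|$. The alternating matrices of type $u$ are the matrices $\mat{0}{X}{-X^T}{0}$ with $X$ from $w$ to $v$, and their Pfaffians are $\pm\det X(\bd)$. Theorem 2 and Proposition \ref{two} take the following form.

\begin{pr}
For an ordinary quiver and $|v|=|w|$, the $J(Q)$-module $J(Q,\bd,vw^*)$ is generated by the coefficients of the form $D(X)=\det X(\bd)$ of degree $|v|$. Its defining relations are as follows.
\begin{enumerate}
\item $D(gXg')=\det g\cdot D(X)\cdot\det g'$, for $g,g'$ as in \eqref{r1}.
\item For each $i\in V$ not occurring in $v$ or $w$, and each positive matrix $\mat{X}{B}{B'}{Z}$ from $w(i)$ to $v(i)$, the series
$$\det(1+sZ)\,D\bigl(X-sB(1+sZ)^{-1}B'\bigr)$$
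has no term $s^r$ with $r\in\mathcal N(d_i)$.
\end{enumerate}
\end{pr}

Finally, take one orthogonal vertex $i$ of dimension $d=2m$, with $k$ general arrows. Then $R(Q,\bd)=M(d)^k$, with the action by conjugation. After $i$ and $i^*$ are identified by $b_i$, the path algebra becomes the free algebra with transposition on $k$ letters. The only weights are $\emptyset$ and $(i)$. The first gives $K[M(d)^k]^{O(d)}$, with the relations $\sigma_{r,s}=0$ found by Lopatin \cite{lo,lfree} over infinite fields of characteristic not $2$. The second leads to the following.

\begin{pr}
The algebra $K[M(2m)^k]^{SO(2m)}$ is generated over $K[M(2m)^k]^{O(2m)}$ by the coefficients of the form $P(a)=\Pf a(\bd)$ of degree $m$, where $a=f-f^T$. Its defining relations over this subalgebra are
$$P\bigl((1+h)a(1+h)^T\bigr)=\det(1+h)P(a),\qquad P(a)P(a')=(-1)^m\rho_m(a,a').$$
Here $a'=f'-f'^T$, and $f,f',h$ are generic elements of the free algebra without constant term.
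\end{pr}

Proof. For $u=(i)$ there is no relation \eqref{r3}, and \eqref{r2} is redundant by Proposition \ref{two}. For scalar $g$, \eqref{r1} holds by homogeneity. Modulo the relations of weight $\emptyset$, the right side of \eqref{r4} may be replaced by any expression for the same $O(2m)$-invariant. The coefficient of $t^m$ in the definition of $\rho(a,ta')$ is $(-1)^m\Pf a(\bd)\Pf a'(\bd)$, which gives the expression stated. \fin

\section{Concluding remarks}

Over a field, the set $\mathcal N(n)$ in Theorem 2 cannot be made smaller. Take one linear vertex of dimension $n$ with one loop $a$, and $u=\emptyset$. The relations \eqref{r3} are $\sigma_r(f(a))=0$. Let $m\in\mathcal N(n)$, and evaluate $J(Q)$ at the unit matrix of size $m$. Then $\sigma_r(f(a))$ becomes $\binom mr f(1)^r$. This vanishes for $r>m$. It also vanishes for $n<r<m$, because $m$ is then divisible by a power of the characteristic which does not divide $r$. But $\sigma_m(a)$ becomes $1$. So the $m$-th relation does not follow from all the others with $r>n$.

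Relation \eqref{r2} is needed in characteristic $2$. Take one linear vertex $i$ of dimension $2$, alternating arrows $a:i^*\to i$ and $y:i\to i^*$, and $u=(i)$. In degree $3$, the module $F(u)$ has the basis $P(aya)$, $\rho_1(a,y)P(a)$. Relation \eqref{r2} gives the difference of these elements. Relation \eqref{r1} gives only twice this difference, and there is no relation \eqref{r3}.

One case is not settled here. Our $O(d)$ is the group scheme of the standard symmetric bilinear form. It is the usual orthogonal group when $2$ is invertible. In characteristic $2$ it is not reduced, and it differs from the orthogonal group of a quadratic form. For the latter group, the frozen edge of Section 1.2 would carry a quadratic form. Its coordinate functions span a divided square, which has no good filtration in characteristic $2$ when $d\ge2$. The proof of Proposition \ref{rec} then fails, and we make no claim about that group.

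\end{document}
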